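\documentclass[11pt, a4paper]{article}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\parskip\medskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Theorem}{Main Result}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\RS}{\mathrm{R}}
\newcommand{\sW}{\overline{W}}

\begin{document}

\title{\bf Base change of $\Lambda$--buildings via a distance formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the base change theorem of Schwer and Struyve for generalized affine buildings. The distance between points of two apartments is a maximum of finitely many affine functions, and the new building arises by applying the given morphism of ordered groups to their constant terms. One construction covers epimorphisms and monomorphisms alike. Functoriality and the structure of the fibers are recovered as well.
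\end{abstract}

\section{Introduction}

A $\Lambda$--tree can be transported along any morphism of ordered abelian groups $\Lambda\to\Lambda'$. This base change is a basic tool of the theory, see \cite{Chi01}. The analogs of $\Lambda$--trees in higher rank are the \emph{generalized affine buildings}, or $\Lambda$--buildings, of Bennett \cite{Ben94}. Schwer and Struyve \cite{SS12} showed that they too admit base change, and applied this to asymptotic cones and to fixed point problems.

The purpose of this paper is a simpler proof of their theorem. We first state the results, then compare our method with earlier work, and close the introduction with an example.

\subsection{The main results}

Fix a spherical root system $\RS$, not necessarily crystallographic, and let $F\subset\mathbb R$ be the field generated by the numbers $\langle\beta,\alpha^\vee\rangle$ with $\alpha,\beta\in\RS$. As in \cite{SS12}, the groups $\Lambda$ and $\Lambda'$ are non-trivial totally ordered $F$--vector spaces, and a \emph{morphism} $e:\Lambda\to\Lambda'$ is $F$--linear and preserves $\leq$. For crystallographic $\RS$ we have $F=\mathbb Q$, and linearity is automatic. The map induced by $e$ on the model spaces is also written $e:\A\to\A'$.

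\begin{theorem}[Schwer--Struyve]\label{thm:main}
To a morphism $e:\Lambda\to\Lambda'$ and a $\Lambda$--building $(X,\cA)$ one can functorially associate a $\Lambda'$--building $(X',\cA')$ and a map $\phi:X\to X'$, compatible with the atlases, such that
\[
d'(\phi(x),\phi(y))=e(d(x,y))\qquad\text{for all }x,y\in X.
\]
The two buildings have isomorphic spherical buildings at infinity.
\end{theorem}

We prove the following precise form. It contains both the first and the third Main Result of \cite{SS12}, which concern epimorphisms and monomorphisms respectively.

\begin{Theorem}\label{mr1}
Let $e:\Lambda\to\Lambda'$ be any morphism.
\begin{enumerate}
\item For each $\Lambda$--building $(X,\cA)$ there are a $\Lambda'$--building $(X',\cA')$, a map $\phi:X\to X'$ and a map $f\mapsto f'$ from $\cA$ to $\cA'$, with $\phi\circ f=f'\circ e$ and $d'(\phi(x),\phi(y))=e(d(x,y))$.
\item The buildings $\partial_\cA X$ and $\partial_{\cA'}X'$ are isomorphic.
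\item An isometric embedding $\psi:X_1\to X_2$ of $\Lambda$--buildings which maps apartments to apartments induces an embedding $\psi':X_1'\to X_2'$ of the same kind, with $\psi'\circ\phi_1=\phi_2\circ\psi$. The assignment $\psi\mapsto\psi'$ respects identities and composition.
\item If $e$ is onto, then so are $\phi$ and $f\mapsto f'$, and functoriality holds for all isometric embeddings.
\end{enumerate}
\end{Theorem}

In particular, a group acting on $X$ by isometries as in (3) or (4) acts on $X'$, and $\phi$ is equivariant. The description of the fibers in \cite{SS12} follows by the same method.

\begin{Theorem}\label{mr2}
Let $e$ be an epimorphism with non-trivial kernel, let $x\in X$ and put $X''=\phi^{-1}(\phi(x))$.
\begin{enumerate}
\item There is an atlas $\cA''$ for which $X''$ is a $\ker(e)$--building, whose distance is the restriction of $d$.
\item The building $\partial_{\cA''}X''$ is naturally isomorphic to the residue $\Delta_{\phi(x)}X'$.
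\end{enumerate}
\end{Theorem}

\subsection{The method and earlier work}

In \cite{SS12} the morphism is factored into an epimorphism and a monomorphism, and each gets its own construction. For epimorphisms the obstacle is the axiom (A2) on intersections of apartments, since disjoint apartments may meet after base change. For monomorphisms it is the axiom (A3) that two points lie in an apartment. In both cases a local theory of $X'$ is developed before $X'$ is known to be a building. The fibers need a third verification of the axioms.

Here no factorization and no local theory of $X'$ are needed. We show that for two charts $f,g$ the function $d(f(a),g(b))$ is a maximum of finitely many affine functions of $(a,b)$, and that each of them is maximal only on pairs of points of one particular apartment. Such statements survive base change, by elimination of variables in linear inequalities. Condition (A3) can then be read off, and (A2) follows by taking a barycenter. A single criterion supplies the other axioms, both for $X'$ and for the fibers. From the theory of $\Lambda$--buildings we import only the standard facts in Proposition~\ref{prop:facts}.

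Several ingredients are due to others. The argument for Lemma~\ref{lem:bridge} is taken from the first part of the proof of \cite[Proposition 5.14]{SS12}, where it is run in $X'$ for a monomorphism. The atlas on the fibers is also that of \cite{SS12}. Deducing (A5) from a finite cover goes back to Bruhat and Tits \cite[7.4.21]{BT72}, and was adapted to $\Lambda$--buildings in \cite{Hit09b, BS14}. Our criterion is in the spirit of the alternative axioms of \cite{Par00, BS14}. Lemma~\ref{lem:FM} is Fourier--Motzkin elimination, see \cite[\S12.2]{Sch86}. H\'ebert \cite{Heb17} also uses finite covers to study intersections of apartments, in the setting of masures. For buildings that come with a group, related projections and morphisms are constructed in \cite{HIL23, AFJ26}.

\subsection{An example}

Let $f,g:\Lambda\to X$ parametrize two lines of a $\Lambda$--tree. If the lines have distance $\delta>0$, attained at $f(0)$ and $g(0)$, then
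\[
d(f(a),g(b))=\max\{a+b+\delta,\ a-b+\delta,\ -a+b+\delta,\ -a-b+\delta\}.
\]
The four terms belong to the four lines joining an end of $f$ to an end of $g$. If instead the lines share exactly the segment $f|_{[0,L]}=g|_{[0,L]}$, then
\[
d(f(a),g(b))=\max\{a+b-2L,\ a-b,\ -a+b,\ -a-b\}.
\]
Base change replaces $\delta$ and $L$ by $e(\delta)$ and $e(L)$, and lets $a,b$ range over $\Lambda'$. When $e(\delta)=0$, the first formula describes two lines meeting in one point. So the new intersections are already encoded in the formula.

\section{Preliminaries}

In this section we fix notation, recall the facts on buildings that we need, and examine how linear inequalities behave under $e$.

\subsection{Apartments and buildings}

Let $V=\mathrm{span}_F(\RS)$. The \emph{model space} is $\A=V\otimes_F\Lambda$; a basis of $V$ identifies it with $\Lambda^n$. It is acted on by the spherical Weyl group $\sW$ and by the full affine Weyl group $W=\sW\ltimes\A$. A \emph{half-apartment} is a set $\{a:\langle a,\alpha^\vee\rangle\geq k\}$ with $\alpha\in\RS$ and $k\in\Lambda$. A set is \emph{convex} if it is a finite intersection of half-apartments.

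Fix positive roots $\RS^+$ and let $C=\{a:\langle a,\alpha^\vee\rangle\ge0\text{ for all }\alpha\in\RS^+\}$. For $u\in\sW$, the set $a+uC$ is the \emph{Weyl chamber} with \emph{base point} $a$ and \emph{direction} $u$. Two Weyl chambers of the same direction have a common sub-Weyl chamber. Translates of $uC$ and of $-uC$ are called \emph{opposite}. A set \emph{contains the germ} of a Weyl chamber $S$ if it contains all points of $S$ within some distance $\varepsilon>0$ of the base point. Here the distance on $\A$ is $|a-b|$, where
\[
|a|=\sum_{\alpha\in\RS^+}|\langle a,\alpha^\vee\rangle| .
\]
Put $\lambda_u(a)=\sum_{\alpha\in u\RS^+}\langle a,\alpha^\vee\rangle=\lambda_1(u^{-1}a)$. Comparing the two sums term by term gives
\begin{equation}\label{eq:norm}
\lambda_u(a)\leq|a|,\quad\text{with equality if and only if }a\in uC.
\end{equation}
In particular $|a|=\max_u\lambda_u(a)$. We fix $\xi\in V$ with $\langle\xi,\alpha^\vee\rangle>0$ for all $\alpha\in\RS^+$. For $t>0$ in $\Lambda$, the point $t\,u\xi$ lies in $vC$ only for $v=u$.

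\begin{lemma}\label{lem:test}
Let $P\subset\A$ be convex, let $S=a+uC$, and put $z_t=a+t\,u\xi$.
\begin{enumerate}
\item For all sufficiently large $t$: if $z_t\in P$, then $P$ contains a sub-Weyl chamber of $S$.
\item For all sufficiently small $t>0$: if $z_t\in P$, then $P$ contains the germ of $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $S=C$ and that $P=\{\langle\cdot,\alpha^\vee\rangle\ge k\}$. If $\alpha$ is negative, then $z_t\notin P$ for large $t$. If $\alpha$ is positive, then $z_t\in P$ implies $z_t+C\subset P$. This proves (1). If $k<0$, or if $k=0$ and $\alpha$ is positive, then $P$ contains the germ of $C$. In the remaining cases $z_t\notin P$ for small $t>0$. This proves (2).
\end{proof}

\begin{definition}
Let $X$ be a set and $\cA$ a set of injections $\A\to X$, the \emph{charts}, whose images, the \emph{apartments}, cover $X$. Weyl chambers and half-apartments of $X$ are the images of those of $\A$ under charts. The pair $(X,\cA)$ is a \emph{$\Lambda$--building} if it satisfies the following conditions.
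\begin{itemize}
\item[(A1)] $\cA\circ W\subset\cA$.
\item[(A2)] For $f,g\in\cA$ the set $f^{-1}(g(\A))$ is convex, and on it $f=g\circ w$ for some $w\in W$.
\item[(A3)] Any two points lie in a common apartment.
\item[(A4)] Any two Weyl chambers have sub-Weyl chambers in a common apartment.
\item[(A5)] For each apartment $A$ and each $x\in A$ there is a distance non-increasing retraction $r:X\to A$ with $r^{-1}(x)=\{x\}$.
\item[(A6)] Three apartments whose pairwise intersections are half-apartments have a common point.
\end{itemize}
The distance in (A5) is $d(f(a),f(b))=|a-b|$, which is well defined on $X$ by (A2) and (A3). By (A5) it satisfies the triangle inequality.
\end{definition}

\subsection{Local and global structure}

Two Weyl chambers of $X$ are \emph{parallel} if they share a sub-Weyl chamber. Two Weyl chambers based at $x$ have the \emph{same germ} if each contains the germ of the other. For the following facts see \cite{Ben94} and \cite[5.7, 5.17, 5.23]{Hit09a}, and for the last one also \cite[Theorem 3.3]{BS14}.

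\begin{prop}\label{prop:facts}
Let $(X,\cA)$ be a $\Lambda$--building and $x\in X$.
\begin{enumerate}
\item The parallel classes of Weyl chambers are the chambers of a spherical building $\partial_\cA X$. For $f\in\cA$, the Weyl distance from the class of $f(C)$ to that of $f(uC)$ is $u$.
\item The germs of Weyl chambers based at $x$ are the chambers of a spherical building $\Delta_xX$. If $f(0)=x$, the germs of the $f(uC)$ form an apartment of it, and the Weyl distance from the germ of $f(C)$ to that of $f(uC)$ is $u$.
\item Two Weyl chambers based at $x$ with opposite germs lie in a common apartment.
\end{enumerate}
\end{prop}

We also use two elementary facts on spherical buildings, see \cite{AB08}. Every apartment contains a chamber opposite any given chamber. A surjection between chamber sets which preserves the Weyl distance is an isomorphism.

\subsection{Linear inequalities}

An \emph{affine function} on $\Lambda^N$ has the form $\ell(z)=\sum c_iz_i+k$, with $c_i\in F$ and $k\in\Lambda$. On $\Lambda'^N$ we define $\ell'(z)=\sum c_iz_i+e(k)$, so that $\ell'\circ e=e\circ\ell$. The same notation applies to affine maps. In particular each $w\in W$ gives an element $w'$ of the affine Weyl group $W'$ of $\A'$.

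\begin{lemma}\label{lem:FM}
Let $\ell_i$ and $m_j$ be finitely many affine functions on $\Lambda^N$. Assume that the system $\ell_i\geq0$ is solvable over $\Lambda$, and that the system $\ell_i'\ge0$, $m_j'>0$ is solvable over $\Lambda'$. Then the system $\ell_i\ge0$, $m_j>0$ is solvable over $\Lambda$.
\end{lemma}
\begin{proof}
For $N=0$ this holds because $e(k)>0$ implies $k>0$. Let $N>0$. After scaling, each inequality involving $z_N$ bounds $z_N$ from below or from above by an affine function of the other variables. Replace these inequalities by all comparisons of a lower with an upper bound, a comparison being strict if one of the two bounds is strict.

Both groups are densely ordered and have no endpoints. So over either of them the solutions of the new system are the projections of the solutions of the old one. The replacement commutes with applying $e$ to the constants. The weak inequalities of the new system come from the $\ell_i$ alone, so they are solvable over $\Lambda$. Now use induction.
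\end{proof}

A \emph{polyhedron} is a set $P=\{\ell_i\geq0\text{ for all }i\}$, and a \emph{polyhedral function} is a function $\theta=\max_j m_j$, with finitely many affine $\ell_i$ and $m_j$. For non-empty $P$ we put $P'=\{\ell'_i\geq0\text{ for all }i\}$. We also put $\theta'=\max_jm_j'$.

\begin{cor}\label{cor:transfer}
Let $P$ be a non-empty polyhedron and let $\theta,\chi$ be polyhedral functions. If $\theta\leq\chi$ on $P$, then $\theta'\leq\chi'$ on $P'$. In particular, $P\subset Q$ implies $P'\subset Q'$ for every polyhedron $Q$.
\end{cor}
\begin{proof}
Write $\theta=\max_jm_j$ and $\chi=\max_kn_k$. If $\theta'>\chi'$ at a point of $P'$, then for some $j$ all the functions $m_j'-n_k'$ are positive there. Lemma~\ref{lem:FM} yields a point of $P$ where $\theta>\chi$. For the last claim, apply this to each inequality defining $Q$.
\end{proof}

Hence $P'$ and $\theta'$ do not depend on the chosen presentations. It follows that $\theta\mapsto\theta'$ commutes with sums and with affine substitutions. If $P\subset\A$ is convex and non-empty, then $P'\subset\A'$ is convex. The set $C'$ is the fundamental Weyl chamber of $\A'$.

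\section{Bridges between apartments}

This section involves only one group $\Lambda$. We show that any two apartments of a building are joined by enough ``bridges'', and that this property can replace (A3)--(A6). The distance formula is then derived from it.

Let $(X,\cA)$ satisfy (A1) and (A2). A \emph{bridge} from an apartment $A$ to an apartment $B$ is an apartment $E$ containing Weyl chambers $S\subset A$ and $T\subset B$ which are opposite in $E$. No half-apartment contains two opposite Weyl chambers, so by (A2):
\begin{equation}\label{eq:opp}
\text{an apartment containing two opposite Weyl chambers of $E$ contains $E$.}
\end{equation}
Thus a bridge is determined by the directions of $S$ in $A$ and of $T$ in $B$. In particular there are only finitely many bridges from $A$ to $B$. We consider the following condition.
\begin{itemize}
\item[(B)] For all apartments $A,B$ and all $x\in A$ and $y\in B$, some bridge from $A$ to $B$ contains $x$ and $y$.
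\end{itemize}

\subsection{A criterion for buildings}

Buildings satisfy (B) in a slightly stronger form.

\begin{lemma}\label{lem:bridge}
Let $A,B$ be apartments of a $\Lambda$--building, and let $x\in A$ and $y\in B$. There are a chart $h$ and points $p,q\in\A$ with
\[
h(p)=x,\qquad h(q)=y,\qquad p-q\in C,\qquad h(p+C)\subset A,\qquad h(q-C)\subset B.
\]
\end{lemma}
\begin{proof}
By (A3) some Weyl chamber $U$ based at $x$ contains $y$. Choose a Weyl chamber $S\subset A$ based at $x$ whose germ is opposite that of $U$. By Proposition~\ref{prop:facts}(3) there is a chart $h_1$ with $S=h_1(p+C)$ and $U=h_1(p-C)$. Write $y=h_1(q)$, so that $p-q\in C$.

The Weyl chamber $S_1=h_1(q+C)$ is based at $y$ and contains $S$. In the same way we find a Weyl chamber $T\subset B$ based at $y$ and an apartment in which $S_1$ and $T$ are opposite. This apartment has a chart $h$ which agrees with $h_1$ on $q+C$, and then $T=h(q-C)$.
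\end{proof}

\begin{prop}\label{prop:criterion}
If $(X,\cA)$ satisfies {\rm(A1)}, {\rm(A2)} and {\rm(B)}, then it is a $\Lambda$--building.
\end{prop}
\begin{proof}
Condition (A3) is part of (B).

\emph{Condition (A4).} Let $S\subset A$ and $T\subset B$ be Weyl chambers. Each of the finitely many bridges from $A$ to $B$ meets $A$ and $B$ in convex sets. By Lemma~\ref{lem:test}(1) there are $x\in S$ and $y\in T$ such that every bridge through $x$ and $y$ contains sub-Weyl chambers of $S$ and $T$. By (B) such a bridge exists.

\emph{Condition (A5).} Let $A=f(\A)$, and let $\mu$ be the germ of a Weyl chamber of $A$ based at $x$. Given an apartment $B$, Lemma~\ref{lem:test}(2) provides a point of $A$ such that every bridge from $A$ to $B$ through this point contains $\mu$. By (B), therefore, $B$ is covered by finitely many apartments containing $\mu$.

Each apartment $E$ containing $\mu$ has a chart $f_E$ with $f_E^{-1}=f^{-1}$ on $A\cap E$. Only the identity of $W$ fixes a germ of a Weyl chamber pointwise. So by (A2) the isometries $f\circ f_E^{-1}:E\to A$ agree on overlaps. They define a retraction $r:X\to A$ with $r^{-1}(x)=\{x\}$.

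Let $y,z\in X$. Choose a chart $g$ with $y=g(0)$ and $z=g(c)$, where $c\in C$. Then $c=\sum t_i\omega_i$ with $t_i\ge0$, the $\omega_i\in V$ being dual to the simple coroots. Join $y$ to $z$ by the path made of the segments $\{g(\sum_{j<i}t_j\omega_j+t\omega_i): t\in\Lambda,\ 0\le t\le t_i\}$. Cover $g(\A)$ by finitely many apartments containing $\mu$. Each of them meets each segment in a closed interval or not at all. Subdivide the path at its corners and at the endpoints of these intervals, obtaining points $y=y_0,\dots,y_m=z$. Two consecutive points lie in one of the covering apartments, namely in any one containing their midpoint. The triangle inequality in $A$ and the additivity of $|\cdot|$ on $C$ give
\[
d(r(y),r(z))\leq\sum_j d(r(y_{j-1}),r(y_j))=\sum_j d(y_{j-1},y_j)=d(y,z).
\]

\emph{Condition (A6).} Suppose that $H_1=A_2\cap A_3$, $H_2=A_1\cap A_3$ and $H_3=A_1\cap A_2$ are half-apartments and that $A_1\cap A_2\cap A_3=\emptyset$. Then the $H_j$ are pairwise disjoint. Two disjoint half-apartments of $\A$ have the form $\{\langle\cdot,\alpha^\vee\rangle\le k\}$ and $\{\langle\cdot,\alpha^\vee\rangle\ge l\}$ with $k<l$. Hence there is a point $x\in A_1\setminus(H_2\cup H_3)$, and every Weyl chamber of $A_1$ or $A_2$ has a sub-Weyl chamber in some $H_j$.

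Pick $y\in H_1$ and a bridge $E$ from $A_1$ to $A_2$ through $x$ and $y$. Any two of the $H_j$ lie in a common $A_i$, so some $A_i$ contains two opposite Weyl chambers of $E$. By \eqref{eq:opp} it contains $x$ and $y$. But $x\notin A_2\cup A_3$ and $y\notin A_1$, a contradiction.
\end{proof}

\subsection{The distance formula}\label{sec:formula}

Let $f,g$ be charts of a $\Lambda$--building and put $d_{f,g}(a,b)=d(f(a),g(b))$. Applied to $f(a)\in f(\A)$ and $g(b)\in g(\A)$, Lemma~\ref{lem:bridge} gives $h,p,q$ with
\[
h(p+C)=f(a+uC),\qquad h(q-C)=g(b+vC)
\]
for some $u,v\in\sW$. We then call $(u,v)$ a \emph{type} of $(a,b)$. Let $I\subset\sW\times\sW$ be the set of types that occur.

For each $i=(u,v)\in I$ fix one such chart $h_i$, and put $P_i=f^{-1}(h_i(\A))$ and $Q_i=g^{-1}(h_i(\A))$. By (A2) these sets are convex, and there are $\sigma_i,\tau_i\in W$ with
\begin{equation}\label{eq:charts}
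f=h_i\circ\sigma_i\ \text{ on }P_i,\qquad g=h_i\circ\tau_i\ \text{ on }Q_i.
\end{equation}
The set $P_i$ contains a translate of $uC$, which $\sigma_i$ maps to a translate of $C$. The set $Q_i$ contains a translate of $vC$, which $\tau_i$ maps to a translate of $-C$. Therefore
\[
\ell_i(a,b):=\lambda_1(\sigma_ia-\tau_ib)=\lambda_u(a)+\lambda_v(b)+k_i
\]
for a constant $k_i\in\Lambda$. Let $D_i$ be the polyhedron in $\A\times\A$ on which $\ell_i\geq\ell_j$ for all $j\in I$.

\begin{prop}\label{prop:formula}
We have $d_{f,g}=\max_{i\in I}\ell_i$. Moreover $\emptyset\neq D_i\subset P_i\times Q_i$ for all $i\in I$.
\end{prop}
\begin{proof}
Let $i=(u,v)\in I$ and let $(a,b)$ be arbitrary. Choose $a_1\in P_i\cap(a+uC)$ and $b_1\in Q_i\cap(b+vC)$, and put $s=|a_1-a|+|b_1-b|$. By \eqref{eq:norm}, \eqref{eq:charts} and the triangle inequality,
\[
\ell_i(a,b)+s=\ell_i(a_1,b_1)\leq|\sigma_ia_1-\tau_ib_1|=d_{f,g}(a_1,b_1)\leq d_{f,g}(a,b)+s.
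\]
So $\ell_i\le d_{f,g}$ everywhere.

Suppose that $(a,b)$ has type $i$, with data $h,p,q$. A bridge is determined by its two directions, so $h(\A)=h_i(\A)$. The element $h_i^{-1}\circ h$ of $W$ maps $p+C$ to $\sigma_i(a+uC)$, hence is a translation. Thus $\sigma_ia-\tau_ib=p-q\in C$, and we obtain:
\begin{equation}\label{eq:type}
\text{if $(a,b)$ has type $i$, then $(a,b)\in P_i\times Q_i$ and $\ell_i(a,b)=d_{f,g}(a,b)$.}
\end{equation}
Every pair has a type. This proves the formula, and shows that $D_i\ne\emptyset$.

Finally let $(a,b)\in D_i$, and put $a_t=a+t\,u\xi$ and $b_t=b+t\,v\xi$ for $t>0$. By \eqref{eq:norm}, passing from $(a,b)$ to $(a_t,b_t)$ increases $\ell_i$ by $2|t\xi|$, and changes every other $\ell_j$ by a strictly smaller amount. So at $(a_t,b_t)$ the maximum is attained by $\ell_i$ alone. By \eqref{eq:type} this pair has type $i$ and lies in $P_i\times Q_i$. Taking $t$ small, Lemma~\ref{lem:test}(2) gives $(a,b)\in P_i\times Q_i$.
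\end{proof}

\section{Proof of the first Main Result}

We construct $X'$ from the distance formula and check the hypotheses of Proposition~\ref{prop:criterion}. After this we turn to the building at infinity and to functoriality.

\subsection{Construction of $(X',\cA')$}

By Proposition~\ref{prop:formula} the functions $d_{f,g}$ are polyhedral, so the functions $d'_{f,g}$ on $\A'\times\A'$ are defined. For all $f,g,h\in\cA$ we have
\begin{gather*}
d_{f,f}(a,b)=|a-b|,\qquad 0\leq d_{f,g}(a,b)=d_{g,f}(b,a),\\
d_{f,h}(a,c)\leq d_{f,g}(a,b)+d_{g,h}(b,c).
\end{gather*}
By Corollary~\ref{cor:transfer} the same relations hold for the $d'_{f,g}$. Hence these functions define a $\Lambda'$--valued pseudometric on $\cA\times\A'$.

Let $(X',d')$ be the metric space obtained by identifying pairs at distance zero, and let $f'(a)$ be the class of $(f,a)$. Each $f':\A'\to X'$ is an isometric embedding. The atlas
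\[
\cA'=\{f'\circ w: f\in\cA,\ w\in W'\}
\]
satisfies (A1), and its apartments cover $X'$. Since $e$ commutes with finite maxima, we have $d'_{f,g}(e(a),e(b))=e(d_{f,g}(a,b))$. So $\phi(f(a)):=f'(e(a))$ is a well-defined map $X\to X'$, and $d'(\phi(x),\phi(y))=e(d(x,y))$.

For $f,h\in\cA$, $w\in W$ and a non-empty convex set $P\subset\A$ we note:
\begin{equation}\label{eq:glue}
\text{if $f=h\circ w$ on $P$, then $f'=h'\circ w'$ on $P'$.}
\end{equation}
Indeed, the inequality $d_{f,h}(a,wa)\leq0$ on $P$ carries over to $P'$ by Corollary~\ref{cor:transfer}. In particular $(h\circ w)'=h'\circ w'$.

\subsection{Proof of Conditions (A2) and (B)}

It suffices to consider charts $f',g'$ with $f,g\in\cA$. We keep the notation of Section~\ref{sec:formula}. Then $d'_{f,g}=\max_i\ell'_i$. Applying Corollary~\ref{cor:transfer} to Proposition~\ref{prop:formula}, and \eqref{eq:glue} to \eqref{eq:charts}, we get
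\begin{equation}\label{eq:key}
D_i'\subset P_i'\times Q_i',\qquad f'=h_i'\circ\sigma_i'\ \text{ on }P_i',\qquad g'=h_i'\circ\tau_i'\ \text{ on }Q_i'.
\end{equation}

\emph{Condition (B).} Given $a,b\in\A'$, choose $i=(u,v)$ with $\ell_i'(a,b)$ maximal. Then $(a,b)\in D_i'$, so by \eqref{eq:key} the apartment $h_i'(\A')$ contains $f'(a)$ and $g'(b)$. By Corollary~\ref{cor:transfer}, the sets $P_i'$ and $Q_i'$ contain translates of $uC'$ and $vC'$. The maps $\sigma_i'$ and $\tau_i'$ send these to translates of $C'$ and $-C'$. So $h_i'(\A')$ is a bridge from $f'(\A')$ to $g'(\A')$.

\emph{Condition (A2).} Let $Z=\{(a,b):f'(a)=g'(b)\}$, the zero set of $\max_j\ell_j'$. We claim that some $\ell_i'$ vanishes on all of $Z$. Otherwise choose for each $i\in I$ a point $z_i\in Z$ with $\ell_i'(z_i)<0$. As $\ell_j'\le0$ on $Z$, every $\ell'_j$ is then negative at the barycenter $\frac1{|I|}\sum_i z_i$. This contradicts $d'_{f,g}\geq0$.

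For this $i$ we have $Z\subset D_i'\subset P_i'\times Q_i'$. Put $w=(\tau_i')^{-1}\sigma_i'\in W'$. Since $h_i'$ is injective, \eqref{eq:key} gives
\[
Z=\{(a,b)\in P_i'\times Q_i': b=wa\}.
\]
Hence $(f')^{-1}(g'(\A'))$ is the convex set $P_i'\cap w^{-1}Q_i'$, and $f'=g'\circ w$ on it.

By Proposition~\ref{prop:criterion}, $(X',\cA')$ is a $\Lambda'$--building. Its distance function is $d'$, because the charts are isometric embeddings for $d'$. This proves assertion (1).

\subsection{The building at infinity}

For $f\in\cA$, send the parallel class of $f(C)$ to that of $f'(C')$. If $f(C)$ and $g(C)$ are parallel, then by (A2) we have $f=g\circ w$ on a translate of $C$, where $w$ is a translation. By \eqref{eq:glue}, $f'(C')$ and $g'(C')$ are parallel too. So the map is well defined.

It sends the class of $f(uC)$ to that of $f'(uC')$, and is therefore onto. By (A4), any two chambers of $\partial_\cA X$ are the classes of $f(C)$ and $f(uC)$ for some $f$ and $u$. So the map preserves the Weyl distance and is an isomorphism. This proves (2).

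\subsection{Functoriality}

An isometry between two apartments need not be induced by an element of $W$. The following lemma is sufficient to handle this.

\begin{lemma}\label{lem:affine}
Every distance preserving map $\sigma:\A\to\A$ is an invertible affine map.
\end{lemma}
\begin{proof}
We may assume that $\sigma(0)=0$. Fix $u\in\sW$ and a finite set $Y\subset\A$ containing $0$. Choose $p$ with $p\pm a\in uC$ for all $a\in Y$, and $v\in\sW$ with $\sigma(p)-\sigma(-p)\in vC$. For $a\in Y$ we have
\[
\lambda_v(\sigma(p)-\sigma(a))+\lambda_v(\sigma(a)-\sigma(-p))=|2p|=|p-a|+|a+p|.
\]
By \eqref{eq:norm} each summand on the left is at most the corresponding one on the right. Thus $\lambda_v(\sigma(p)-\sigma(a))=|p-a|=\lambda_u(p-a)$. Comparison with $a=0$ shows that $\lambda_v\circ\sigma=\lambda_u$ on $Y$.

As $\sW$ is finite, one element $v=\pi(u)$ works for all $Y$, hence on all of $\A$. The $\lambda_u$ are distinct, so $\pi$ is a permutation. The $\lambda_v$ span the dual of $V$, because their maximum vanishes only at $0$. So $\sigma$ is given by a matrix over $F$, which is invertible since $\sigma$ is injective.
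\end{proof}

Let $\psi:X_1\to X_2$ be as in (3). For each chart $f$ of $X_1$ write $\psi\circ f=\hat f\circ\sigma_f$, where $\hat f$ is a chart of $X_2$ and $\sigma_f:\A\to\A$ preserves distances. By Lemma~\ref{lem:affine} the bijection $\sigma_f'$ of $\A'$ is defined. For any two such factorizations we have $d_{f,g}(a,b)=d_{\hat f,\hat g}(\sigma_fa,\sigma_gb)$, and Corollary~\ref{cor:transfer} carries this identity over to $\Lambda'$. Therefore
\[
\psi'(f'(a)):=\hat f'(\sigma_f'a)
\]
is well defined, independent of the factorizations, and distance preserving. The formula shows that $\psi'$ maps apartments to apartments, that $\psi'\circ\phi_1=\phi_2\circ\psi$, and that identities and composition are respected. This proves (3).

If $e$ is onto, then so are $e:\A\to\A'$ and $w\mapsto w'$, and hence so are $\phi$ and $f\mapsto f'$. Thus $X'$ is the quotient of $X$ by the relation $d(x,y)\in\ker(e)$. Every isometric embedding descends to a unique isometric embedding of these quotients, and the uniqueness gives functoriality. This proves (4), and completes the proof of Theorem~\ref{thm:main}.\hfill$\Box$

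\section{Proof of the second Main Result}

The fiber inherits (A1), (A2) and (B) from $X$, so Proposition~\ref{prop:criterion} applies once more. Its chambers at infinity are then compared with germs by means of \eqref{eq:glue}.

Put $K=\ker(e)$, a convex subspace of $\Lambda$. The model space $\A''=V\otimes_FK$ is the kernel of $e:\A\to\A'$. Let $C''=C\cap\A''$ and $W''=\sW\ltimes\A''$, and define
\[
\cA''=\{f|_{\A''}: f\in\cA,\ f(0)\in X''\}.
\]
If $f(0)\in X''$, then $f^{-1}(X'')=\A''$, because $\phi\circ f=f'\circ e$ and $f'$ is injective. So the apartments of $X''$ are the non-empty sets $A\cap X''$, where $A$ is an apartment of $X$.

Condition (A1) is clear. A half-apartment of $\A$ meets $\A''$ in a half-apartment of $\A''$, in the empty set or in all of $\A''$. An element of $W$ which maps some point of $\A''$ into $\A''$ lies in $W''$. These two remarks give (A2).

For (B), apply Lemma~\ref{lem:bridge} to a point of $A\cap X''$ and a point of $B\cap X''$, and translate the resulting chart so that $q=0$. Then $h|_{\A''}\in\cA''$ and $p\in\A''$. The opposite Weyl chambers $h(p+C'')$ and $h(-C'')$ lie in $A\cap X''$ and $B\cap X''$, so $h(\A'')$ is the required bridge. Hence $(X'',\cA'')$ is a $K$--building. Its distance is the restriction of $d$, since its charts are restrictions of charts of $X$. This proves (1).

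For $f\in\cA$ with $f(0)\in X''$, send the parallel class of $f(C'')$ to the germ of $f'(C')$ at $\phi(x)$. To see that this is well defined, suppose that $f(C'')$ and $g(C'')$ are parallel. Write $f=g\circ w$ on $P=f^{-1}(g(\A))$. Then $P$ contains $a+C''$ for some $a\in\A''$, and $w$ is a translation by an element of $\A''$, so $w'=1$.

Consider an inequality $\langle\cdot,\alpha^\vee\rangle\geq k$ defining $P$. It holds at $a$, so $e(k)\le0$. If $\alpha$ is negative, then the values of $\alpha^\vee$ on $a+C''$ have no lower bound in $K$, so even $e(k)<0$. Therefore $P'$ contains the germ of $C'$. By \eqref{eq:glue}, $f'(C')$ and $g'(C')$ have the same germ.

The map is onto, because every chart of $X'$ has the form $f'$, and $f'(0)=\phi(x)$ means that $f(0)\in X''$. By (A4) for $X''$, any two chambers of $\partial_{\cA''}X''$ are the classes of $f(C'')$ and $f(uC'')$ for some $f$ and $u$. Their images are the germs of $f'(C')$ and $f'(uC')$, which also have Weyl distance $u$. So the map is an isomorphism $\partial_{\cA''}X''\to\Delta_{\phi(x)}X'$. This proves (2).\hfill$\Box$

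\renewcommand{\refname}{Bibliography}
\begin{thebibliography}{Hit09b}

\bibitem[AB08]{AB08}
P.~Abramenko and K.~S. Brown.
\emph{Buildings: Theory and Applications}.
Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem[AFJ26]{AFJ26}
R.~Appenzeller, X.~Flamm and V.~Jaeck.
Morphisms of generalized affine buildings.
arXiv:2601.04130, 2026.

\bibitem[Ben94]{Ben94}
C.~D. Bennett.
Affine $\Lambda$-buildings, I.
\emph{Proc. London Math. Soc.} (3) 68 (1994), 541--576.

\bibitem[BS14]{BS14}
C.~D. Bennett and P.~N. Schwer, with an appendix by K.~Struyve.
On axiomatic definitions of non-discrete affine buildings.
\emph{Adv. Geom.} 14 (2014); arXiv:1003.3050.

\bibitem[BT72]{BT72}
F.~Bruhat and J.~Tits.
Groupes r\'eductifs sur un corps local, I.
\emph{Publ. Math. IH\'ES} 41 (1972), 5--251.

\bibitem[Chi01]{Chi01}
I.~Chiswell.
\emph{Introduction to $\Lambda$-trees}.
World Scientific, 2001.

\bibitem[H\'eb17]{Heb17}
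A.~H\'ebert.
A new axiomatics for masures.
arXiv:1710.09272, 2017.

\bibitem[HIL23]{HIL23}
A.~H\'ebert, D.~Izquierdo and B.~Loisel.
$\Lambda$-buildings associated to quasi-split groups over $\Lambda$-valued fields.
\emph{M\"unster J. Math.} 16 (2023), 323--487.

\bibitem[Hit09a]{Hit09a}
P.~Hitzelberger (Schwer).
\emph{Generalized affine buildings}.
PhD thesis, Universit\"at M\"unster; arXiv:0902.1107, 2009.

\bibitem[Hit09b]{Hit09b}
P.~Hitzelberger (Schwer).
Non-discrete affine buildings and convexity.
arXiv:0906.4925, 2009.

\bibitem[Par00]{Par00}
A.~Parreau.
Immeubles affines: construction par les normes et \'etude des isom\'etries.
\emph{Contemp. Math.} 262 (2000), 263--302.

\bibitem[Sch86]{Sch86}
A.~Schrijver.
\emph{Theory of Linear and Integer Programming}.
Wiley, 1986.

\bibitem[SS12]{SS12}
P.~N. Schwer and K.~Struyve.
$\Lambda$-buildings and base change functors.
\emph{Geom. Dedicata} 157 (2012), 291--317. Numbering refers to arXiv:0910.1482.

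\end{thebibliography}

\end{document}
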